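\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\calH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\calR}{\mathcal R}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\mat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SL}{SL}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[Signs in almost all arithmetic progressions]{Sign of Fourier coefficients of half-integral weight cusp forms in almost all arithmetic progressions}
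\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a(n)$ be the normalized Fourier coefficients, assumed real, of a half-integral weight cusp form which is not a linear combination of single variable theta functions. For every prime $p\le x^{1-\epsilon}$ not dividing the level, we show that almost every invertible class modulo $p$ contains at least $x^{1-\epsilon}/p$ integers $n\le x$ with $a(n)>n^{-\epsilon}$, and the same for $a(n)<-n^{-\epsilon}$. The level is arbitrary and the form need not be a Hecke eigenform. The main ingredient is a power saving for sums of $|a(n)|^2\chi(n)$ of length $p^{1+\epsilon}$, where $\chi$ is a non-real character modulo $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\ell$ and $N$ be positive integers and let $\omega$ be a real character modulo $4N$. Put $\kappa=\ell+1/2$ and consider a cusp form
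$$f(z)=\sum_{n\ge1}a(n)n^{\frac{\kappa-1}{2}}e(nz)\in S_{\kappa}(4N,\omega).$$
When the $a(n)$ are real, we look for lower bounds for
$$\T^\pm_{a,p}(x;\alpha)=\big|\big\{n\le x \;:\; n=a\,[p]\ \text{ and }\ \pm a(n)>n^{-\alpha}\big\}\big|,$$
where $\alpha>0$ and the prime $p$ is as large as possible in terms of $x$.

\subsection{The sign of Fourier coefficients}

Without the congruence condition, the number of sign changes of $a(n)$ up to $x$ is known to be at least $x^{1-\epsilon}$. This is due to Lester and Radziwi\l\l\ \cite{LR} for eigenforms in the plus space of level $4$. It was extended by J\"a\"asaari, Lester and Saha \cite{JLS} to all forms in the plus space with $N$ odd and squarefree, and recently by Das and Sarkar \cite{DS} to all forms outside the span of theta functions. Progressions of fixed modulus were considered in \cite{JLLRW}.

For large moduli, the best result we know of is that of Darreye \cite[Theorem 1]{Dar}. He assumes that $N$ is odd and squarefree, that $\omega$ is trivial and that $f$ is orthogonal to theta functions, and he proves two statements.
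\begin{itemize}
\item If $3/14<\alpha\le1/4$ and $x^{1-2\alpha+\epsilon}\ll p\ll x^{4/7-\epsilon}$, then $\T^+_{a,p}(x;\alpha)\ge1$ for a positive proportion of the classes, and likewise for $\T^-_{a,p}$.
\item If $f$ is a complete Hecke eigenform, $1/8<\alpha\le1/7$ and $x^{1/2+\epsilon}\ll p\ll x^{4\alpha-\epsilon}$, then $\T^\pm_{a,p}(x;\alpha)\gg x^{1-2\delta}p^{-7/4}$ for $\gg p^{3/4}x^{-\delta/2}$ classes, for any small $\delta>0$.
\end{itemize}

\subsection{Principal results}

Our main theorem covers every $\alpha>0$, every level and almost all classes, for $p$ up to $x^{1-\epsilon}$.

\begin{theo}\label{main}
Let $f\in S_{\ell+1/2}(4N,\omega)\setminus\{0\}$ have real Fourier coefficients. If $\ell=1$, suppose that $f$ is not a linear combination of single variable theta functions. Given $\epsilon>0$ and $\alpha>0$, there exist $\delta=\delta(\epsilon,\alpha)>0$ and $x_0=x_0(f,\epsilon,\alpha)$ with the following property.

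If $x\ge x_0$ and $p\le x^{1-\epsilon}$ is a prime not dividing $2N$, then
$$\min\big(\T^+_{a,p}(x;\alpha),\T^-_{a,p}(x;\alpha)\big)\ge\frac{x^{1-\epsilon}}{p}$$
for all invertible classes $a\,[p]$, with at most $px^{-\delta}$ exceptions. More precisely, each non-exceptional class contains integers $n_1<\dots<n_{2T}\le x$, with $T\ge x^{1-\epsilon}/p$, such that $(-1)^ja(n_j)>n_j^{-\alpha}$ for all $j$.
\end{theo}

Choosing $x=p^{1+\epsilon}$ gives a bound for the first sign change in a progression.

\begin{cor}\label{cor}
Let $f$ be as in Theorem \ref{main} and let $\epsilon,\alpha>0$. There is $\delta>0$ such that, for every large prime $p$, all but $O(p^{1-\delta})$ classes modulo $p$ contain integers $m,n\le p^{1+\epsilon}$ with $a(m)>m^{-\alpha}$ and $a(n)<-n^{-\alpha}$.
\end{cor}

\begin{rmq}
In Theorem \ref{main}, both the range of $p$ and the lower bound are best possible up to the factor $x^\epsilon$. The exponent $1$ in Corollary \ref{cor} is optimal; \cite{Dar} gives $7/4$, for a positive proportion of the classes and one prescribed sign. The assumption for $\ell=1$ is necessary, since a combination of theta functions has only $O(\sqrt x)$ non-zero coefficients up to $x$. The exceptional set is empty if $p<x^\delta$. We do not know how to remove it in the whole range, nor how to remove the factor $x^{-\epsilon}$ from the lower bound.
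\end{rmq}

The difficulty is to rule out that the mass of $|a(n)|^2$ sits on a small proportion of the classes. We attack this with multiplicative characters. Put
$$W(u)=u^{\frac{\kappa-1}2}e^{-2\pi u},\qquad S_f(\chi;X)=\frac1X\sum_{n\ge1}|a(n)|^2\chi(n)W(n/X)^2.$$
The trivial bound is $S_f(\chi;X)\ll1$.

\begin{theo}\label{twist}
Let $f\in S_{\ell+1/2}(4N,\omega)$ and $0<\epsilon\le1/100$. For every prime $p\le X^{1-\epsilon}$ not dividing $2N$ and every non-real character $\chi$ modulo $p$,
$$S_f(\chi;X)\ll_{f,\epsilon}X^{-\epsilon^2/1200}.$$
\end{theo}

The corresponding Rankin--Selberg series has conductor of size $p^4$, so its functional equation only gives cancellation for $X>p^{2+\epsilon}$. Theorem \ref{twist} reaches the fourth root of the conductor, as Burgess' theorem \cite{Bur} does for Dirichlet characters.

\subsection{Structure of the paper}

Section \ref{sec-mod} collects known facts on modular forms and horocycles.

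To prove Theorem \ref{twist}, we write $S_f(\chi;X)$ as an integral over a closed horocycle and fold the horocycle into a fundamental domain. This produces an average $M$ of explicit $p\times p$ matrices, tested against vectors of values of $f$. A short shift along the horocycle provides many nearly orthogonal vectors for the same $M$. So if $S_f(\chi;X)$ is large, then $M$ has many large singular values, and this is excluded by a bound for $\tr(MM^*)^J$. Combining a shift with a high moment is Burgess' idea, and playing a multiplicity against a trace goes back to Sarnak and Xue \cite{SX}.

The trace bound is proved in Section \ref{sec-char}. It requires full square-root cancellation in sums which resemble Kunisky's necklace sums \cite{Kun}. We obtain it from a mean square over all finite extensions of $\F_p$, a principle used for instance in \cite{Xu} and \cite{FKMS}.

In Section \ref{sec-ap} we prove Theorem \ref{twist}. We then use the integers $nr^2$, with $r$ a small prime, to show that almost every class carries nearly its share of $\sum a(n)^2$. In Section \ref{sec-proof} we detect signs by comparing short sums of $a(n)$ and of $|a(n)|$, as in \cite{LR} and \cite{JLS}.

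\subsection{Notations}

Following \cite{Dar}, $a\,[p]$ is a class modulo $p$. We put $e(z)=e^{2i\pi z}$. The prime $p$ never divides $2N$. We write $\chi_0$ and $\eta$ for the principal and the quadratic character modulo $p$, and $\tau(\chi)$ for the Gauss sum. All multiplicative characters vanish at $0$. The symbol $\E$ denotes a uniform average.

For a matrix $A$, $\|A\|$ is the operator norm and $\|A\|_r$ is the $\ell^r$ norm of the singular values. These norms satisfy H\"older's inequality.

We put $G=\SL_2(\mathbb R)$, $\Gamma=\Gamma_0(4N)$, $\bn(\xi)=\mat{1&\xi\\0&1}$ and $\ba(y)=\mat{y^{1/2}&0\\0&y^{-1/2}}$. The half-plane $\calH$ carries the hyperbolic metric and $G$ a fixed left-invariant Riemannian metric. Functions on $\calH$ are lifted to $G$ through $g\mapsto gi$. We write $\|H\|_{\rm Lip}$ for the sum of the supremum of $|H|$ and of its Lipschitz constant. If $H$ is left-invariant under a congruence subgroup, $\mu(H)$ is its mean value on the quotient.

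Implied constants may depend on $f$ and on the parameters $\epsilon$, $\alpha$, $\theta$, but never on $p$ or $\chi$.

\section{Modular forms of half-integral weight}\label{sec-mod}

\subsection{General setting}

Our reference is \cite{Shi}. For $f\in S_\kappa(4N,\omega)$ put $\phi(z)=(\im z)^{\kappa/2}f(z)$ and $\|f\|^2=\langle f,f\rangle=\mu(|\phi|^2)$. For $\gamma=\mat{a&b\\c&d}\in\Gamma$,
\begin{equation}\label{auto}
\phi(\gamma z)=\nu(\gamma)\Big(\frac{cz+d}{|cz+d|}\Big)^{\kappa}\phi(z),\qquad \nu(\gamma)=\omega(d)\Big(\frac cd\Big)\epsilon_d^{-2\kappa},
\end{equation}
where $\epsilon_d$ is $1$ or $i$ according as $d$ is $1$ or $3$ modulo $4$. The function $\phi$ is bounded. Cauchy's formula then gives $f'(z)\ll(\im z)^{-\kappa/2-1}$, so that $\|\phi\|_{\rm Lip}\ll1$. Moreover
\begin{equation}\label{fourier}
\phi(\xi+i/X)=X^{-1/2}\sum_{n\ge1}a(n)W(n/X)e(n\xi).
\end{equation}
Thus, uniformly for $X>0$ and real $\xi$,
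\begin{equation}\label{basic}
\sum_{n}a(n)W(n/X)e(n\xi)\ll X^{1/2},\qquad\sum_n|a(n)|^2W(n/X)^2\ll X.
\end{equation}

For a prime $r\nmid2N$, let $T_r=r^{1-\kappa}T(r^2)$ be the normalized Hecke operator. These operators are self-adjoint and commute. By \cite[Theorem 1.7]{Shi}, the $n$-th normalized coefficient of $T_rf$ is
\begin{equation}\label{hecke}
a(nr^2)+\omega(r)\Big(\frac{(-1)^\ell n}{r}\Big)r^{-1/2}a(n)+a(n/r^2),
\end{equation}
where $a(n/r^2)=0$ if $r^2\nmid n$.

The proof of that theorem writes $pT_pf$ as a sum of $p^2+p$ translates of $f$. They come from a single double coset, so they all have the same inner product with $f$. Among them are the functions $\zeta\eta(h)f(z+h/p)$ for $0<h<p$, where $|\zeta|=1$ and $\zeta$ does not depend on $h$. Hence, for $p\nmid h$,
\begin{equation}\label{cp}
\mu\big(\phi(\cdot+h/p)\overline\phi\big)=\eta(h)c_p,\qquad\text{with }\ |c_p|=\frac{|\langle T_pf,f\rangle|}{p+1}.
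\end{equation}

\subsection{Shimura's correspondence and reduced forms}

Let $S^*$ be the orthogonal complement in $S_\kappa(4N,\omega)$ of the single variable theta functions; it is the whole space if $\ell\ge2$. By Shimura's correspondence (see \cite[Section 2]{Pur}), $S^*$ is a direct sum of subspaces indexed by newforms $F$ of weight $2\ell$ and trivial character. On the subspace attached to $F$, each $T_r$ acts by the normalized eigenvalue $\lambda_F(r)$, which lies in $[-2,2]$ by Deligne's bound. On theta functions the eigenvalues of $T_r$ have modulus $r^{1/2}+r^{-1/2}>2$. So, for any given $r\nmid 2N$, the space $S^*$ is the sum of the eigenspaces of $T_r$ with eigenvalue in $[-2,2]$.

We call $f$ \emph{reduced} if it is a non-zero element of $S^*$, its coefficients are real, and $a(n)=0$ unless $(n,2N)=1$. A reduced form decomposes as
\begin{equation}\label{decomp}
f=\sum_jf_j,\qquad T_rf_j=\lambda_j(r)f_j,
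\end{equation}
where the $f_j\ne0$ are orthogonal and correspond to distinct newforms. Each $f_j$ is the image of $f$ under a real polynomial in the $T_r$, so it is reduced by \eqref{hecke}.

\begin{lemme}\label{reduce}
Let $f$ be as in Theorem \ref{main}. There exist a divisor $d$ of a power of $2N$, a reduced form with coefficients $b(n)$ whose level has the same prime factors as $2N$, and a set $\mathcal E$ of positive integers with $|\mathcal E\cap[1,x]|\ll\sqrt x$, such that $a(dn)=b(n)$ whenever $(n,2N)=1$ and $n\notin\mathcal E$.
\end{lemme}

\begin{proof}
The projection $f^*$ of $f$ on $S^*$ is non-zero. It is the image of $f$ under a real polynomial in $T_r$, so its coefficients $a^*(n)$ are real. They agree with $a(n)$ outside finitely many sets of the form $\{tm^2:m\ge1\}$.

Choose $d$ dividing a power of $2N$ such that $b(n)=a^*(dn)\mathbf 1_{(n,2N)=1}$ is not identically zero. By \cite[Propositions 1.3 and 1.5]{Shi}, the $b(n)$ are the normalized coefficients of a cusp form of character $\omega\big(\frac{4d}{\cdot}\big)$, of a level as required. By \eqref{hecke}, the map $a^*\mapsto b$ commutes with $T_r$. The new form therefore involves only eigenvalues in $[-2,2]$, and it is reduced.
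\end{proof}

\subsection{The fourth moment}

The next estimate is essentially known; compare \cite[Proposition 1]{Dar}.

\begin{prop}\label{fourth}
If $f$ is reduced, then $\sum_{n\le x}a(n)^4\ll x^{1+\epsilon}$ for every $\epsilon>0$.
\end{prop}

\begin{proof}
We may suppose that $f$ is one of the $f_j$, attached to a newform $F$. For squarefree $t$, Waldspurger's theorem \cite{Wal} shows that $a(t)^2$ is at most a constant times the central $L$-value of the twist of $F$ by $\omega\big(\frac{(-1)^\ell t}{\cdot}\big)$. For arbitrary level, see Mao's appendix to \cite{BHM}. By Heath-Brown's quadratic large sieve \cite{HB}, the sum of $a(t)^4$ over squarefree $t\le x$ prime to $2N$ is then $O(x^{1+\epsilon})$. This last bound is recorded for every level in \cite[Lemma 3.1]{DS}.

For $(m,2N)=1$, the relations \eqref{hecke} and Deligne's bound give $|a(tm^2)|\ll m^\epsilon|a(t)|$, while $a(tm^2)=0$ for the other $m$. It remains to sum over $t\le x/m^2$ and then over $m$.
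\end{proof}

\subsection{Closed horocycles}

We need the equidistribution of closed horocycles with some uniformity in the level. We recall its proof by Margulis' thickening argument.

\begin{lemme}\label{horo}
Let $\Gamma'$ be a congruence subgroup of index $D$ in $\SL_2(\Z)$ containing $\bn(1)$, and let $H$ be a left $\Gamma'$-invariant function on $G$. For $0<y\le1$,
$$\int_0^1H(\bn(\xi)\ba(y))\,d\xi=\mu(H)+O\big(\|H\|_{\rm Lip}D^{1/2}y^{1/15}\big),$$
with an absolute implied constant.
\end{lemme}

\begin{proof}
We may assume that $\mu(H)=0$ and $\|H\|_{\rm Lip}\le1$. Fix a Haar measure on $G$. Let $\mathcal S(\Psi)$ be the sum of the norms in $L^2(\Gamma'\backslash G)$ of $\Psi$ and of its derivative along ${\rm SO}(2)$. Selberg's bound $\lambda_1\ge3/16$ gives (see \cite[Section 9.1]{Ven})
$$\int_{\Gamma'\backslash G}H(g\ba(y))\Psi(g)\,dg\ll y^{1/5}\mathcal S(H)\mathcal S(\Psi)\ll y^{1/5}D^{1/2}\mathcal S(\Psi).$$
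Take for $\Psi$ the periodization of $\bn(\xi)b\mapsto w_1(\xi)w_2(b)$, with $b$ lower triangular. Here $w_1$ is a fixed bump function with $\sum_{m\in\Z}w_1(\xi+m)=1$, and $w_2\ge0$ is a bump function of mass $1$ supported within distance $\sigma\le1$ of the identity. Then $\mathcal S(\Psi)\ll\sigma^{-2}$.

Since $\ba(y)^{-1}b\,\ba(y)$ stays within $O(\sigma)$ of the identity, the left-hand side above differs from the horocycle integral by $O(\sigma)$. We choose $\sigma=y^{1/15}$.
\end{proof}

We shall also use the Hecke operator
$$\mathsf T_pH(g)=\frac1{p+1}\Big(H\big(p^{-1/2}\mat{p&0\\0&1}g\big)+\sum_{u\,[p]}H\big(p^{-1/2}\mat{1&u\\0&p}g\big)\Big)$$
on functions on $\Gamma\backslash G$. It does not increase $\|\cdot\|_{\rm Lip}$. By the known bounds towards the Ramanujan conjecture (see again \cite[Section 9.1]{Ven}), its norm on $L^2$ functions of mean zero is $O(p^{-1/4})$. Thus
\begin{equation}\label{gap}
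\mu(|\mathsf T_pH|^2)\ll|\mu(H)|^2+p^{-1/2}\mu(|H|^2).
\end{equation}

\section{Some estimates on character sums}\label{sec-char}

In this section $\chi$ is a non-real character modulo $p$ and $\psi=\chi\eta$. For a power $q$ of $p$, we extend characters to $\F_q$ by composing with the norm. Then $\eta$ is the quadratic character of $\F_q$, and $\chi$, $\chi^2$, $\psi$ are non-trivial. For $t\in\F_q$, define a matrix indexed by $\F_q$ by
\begin{equation}\label{Ct}
C_t(u,u')=q^{-1/2}\,\psi(u-t)\,\overline\chi(u-u')\,\psi(u'-t).
\end{equation}
The eigenvalues of the convolution matrix $q^{-1/2}\overline\chi(u-u')$ are $0$ and normalized Gauss sums, so $\|C_t\|\le1$. We aim at the following bound.

\begin{prop}\label{schatten}
Let $q=p$ and $J\ge2$. Let $M=\sum_tc(t)C_t$, where $\sum_t|c(t)|\le1$ and $\max_t|c(t)|\le\beta\le1$. Then
$$\|M\|_{2J}^{2J}\ll_J1+p\beta^{J-1}.$$
\end{prop}

\subsection{A mean square}

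\begin{lemme}\label{tensor}
For every $q$, the matrix $A=\E_{t\in\F_q}\,C_t\otimes\overline{C_t}$ satisfies $\|A\|_4^4\le388$.
\end{lemme}

\begin{proof}
We first pass to simpler matrices. Let $\be$ be a non-trivial additive character of $\F_q$, put $\rho=\overline\chi^2$ and
$$B_t(x,x')=q^{-1/2}\rho(x-x')\,\be\big(t(x^2-x'^2)\big).$$
Let $\nu$ run over $\{1,\nu_0\}$, where $\nu_0$ is a non-square. Each element of $\F_q$, zero included, equals $\nu x^2$ for exactly two pairs $(\nu,x)$. Hence the matrix $U((\nu,x),u)=(2q)^{-1/2}\be(\nu x^2u)$ satisfies $U^*U=1$. With $\mathbf B_t=\bigoplus_\nu\overline\chi(\nu)B_{\nu t}$, we claim that
\begin{equation}\label{model}
U^*\mathbf B_tU=\frac{\eta(-1)\tau(\eta)\tau(\overline\psi)}{q}\,C_t.
\end{equation}
Indeed, writing $x=x'+h$, $b=t-u$ and $b'=t-u'$, the $(u,u')$ entry on the left is
$$\frac1{2q^{3/2}}\sum_{\nu,h}\overline\chi(\nu h^2)\sum_{x'}\be\big(\nu((b-b')x'^2+2bhx'+bh^2)\big).$$
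Suppose $u=u'$. If $b\neq0$, the inner sum forces $h=0$ and the entry vanishes. If $b=0$, it vanishes because $\chi$ is non-trivial. For $u\ne u'$, completing the square gives
$$\frac{\tau(\eta)\eta(u'-u)}{2q^{3/2}}\sum_{\nu,h}\overline\psi(\nu h^2)\,\be\Big(\frac{\nu h^2bb'}{u-u'}\Big)=\frac{\tau(\eta)\tau(\overline\psi)}{q^{3/2}}\,\eta(u'-u)\,\psi\Big(\frac{bb'}{u-u'}\Big).$$
This proves \eqref{model}.

The scalar in \eqref{model} has modulus $1$, so $A$ is a compression of $\E_t\mathbf B_t\otimes\overline{\mathbf B_t}$. Putting $A'=\E_tB_t\otimes\overline{B_t}$, we get
$$\|A\|_4^4\le\E\big|\tr(\mathbf B_{t_1}\mathbf B_{t_2}^*\mathbf B_{t_3}\mathbf B_{t_4}^*)\big|^2\le4\,\E\big|\tr(B_{t_1}B_{t_2}^*B_{t_3}B_{t_4}^*)\big|^2=4\|A'\|_4^4.$$
The entry of $A'$ at $((x,y),(x',y'))$ is $q^{-1}\rho(x-x')\overline\rho(y-y')$ if $x^2-y^2=x'^2-y'^2$, and zero otherwise. So $A'$ is block diagonal, with a block $A'_r$ for each value $r$ of $x^2-y^2$. The block $A'_0$ has size $2q-1$, whence $\|A'_0\|_4^4\le\|A'_0\|_2^4\le16$.

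For $r\ne0$, write $x=(w+r/w)/2$ and $y=(w-r/w)/2$ with $w\in\F_q^\times$. Then
$$x-x'=\frac{w-w'}2\Big(1-\frac r{ww'}\Big),\qquad y-y'=\frac{w-w'}2\Big(1+\frac r{ww'}\Big).$$
Up to a diagonal matrix of norm at most $1$, the matrix $qA'_r$ therefore has entries $\rho(ww'-r)\overline\rho(ww'+r)$. The singular values of the latter matrix are the numbers
$$\Big|\sum_{z\in\F_q^\times}\rho(z-r)\overline\rho(z+r)\chi'(z)\Big|,$$
with $\chi'$ running over the characters of $\F_q^\times$. By Weil's bound they are at most $2\sqrt q$. Hence $\|A'_r\|\le3q^{-1/2}$ and $\|A'_r\|_4^4\le81/q$. Altogether $\|A'\|_4^4\le97$.
\end{proof}

\subsection{Square-root cancellation}

\begin{lemme}\label{necklace}
Let $q=p$ and $t_1,\dots,t_{2J}\in\F_p$. If at least four values occur exactly once in this list, then
$$\tr\big(C_{t_1}C_{t_2}^*\cdots C_{t_{2J-1}}C_{t_{2J}}^*\big)\ll_J1.$$
\end{lemme}

\begin{proof}
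Let $m$ be the number of distinct values. We fix the pattern of equalities and regard the $t_j$ as coordinates of a point $\mathbf s\in\mathbb A^m$. Let $\Conf_m\subset\mathbb A^m$ be the open set, over $\F_p$, where the coordinates are distinct. For $\mathbf s\in\F_q^m$ put
$$\Sigma_q(\mathbf s)=q^J\tr\big(C_{t_1}C_{t_2}^*\cdots C_{t_{2J}}^*\big).$$
We must show that $\Sigma_p(\mathbf s)\ll_Jp^J$ on $\Conf_m(\F_p)$.

\emph{Step 1: the mean square.} Use $|\tr P|^2=\tr(P\otimes\overline P)$ and average over four coordinates which occur only once. Four factors of the product become $A$ or $A^*$, and the others have operator norm at most $1$. By H\"older's inequality and Lemma \ref{tensor},
\begin{equation}\label{meansq}
\sum_{\mathbf s\in\Conf_m(\F_q)}|\Sigma_q(\mathbf s)|^2\le\sum_{\mathbf s\in\F_q^m}|\Sigma_q(\mathbf s)|^2\le388\,q^{m+2J}.
\end{equation}

\emph{Step 2: lisse sheaves.} Fix a prime $l\ne p$ and identify $\overline{\mathbb Q}_l$ with $\mathbb C$. By \eqref{Ct}, $\Sigma_q(\mathbf s)$ is a sum over $u_1,\dots,u_{2J}\in\F_q$. Split it according to the equalities which hold among the $u_j$ and the coordinates of $\mathbf s$. There are $O_J(1)$ pieces. On each one, either the summand is identically zero, or we sum over the fibre at $\mathbf s$ of a projection
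$$\pi:\Conf_{m+r}\to\Conf_m\qquad(0\le r\le2J)$$
a product of $6J$ characters evaluated at differences of distinct coordinates. This product is the trace function of a Kummer sheaf $\mathcal L$, lisse of rank one and of order prime to $p$. By the trace formula, the piece is the alternating sum of the trace functions of the $R^j\pi_!\mathcal L$. We need three facts about these sheaves.

(a) \emph{They are lisse on all of $\Conf_m$.} By \cite[4.7.1]{KaSE}, this holds as soon as $\pi$ has a smooth proper compactification whose boundary is a relative normal crossings divisor along which $\mathcal L$ is tame. After adding the marked point $\infty$, the map $\pi$ is a base change of the forgetful map $M_{0,m+r+1}\to M_{0,m+1}$. The restriction of $\overline M_{0,m+r+1}\to\overline M_{0,m+1}$ over $M_{0,m+1}$ is a compactification of the required kind \cite{Knu}. Tameness holds because the order of $\mathcal L$ is prime to $p$.

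(b) \emph{The sum of their ranks is $O_J(1)$.} Each fibre of $\pi$ is the complement of $O_J(1)$ hyperplanes in $\mathbb A^r$. By \cite[Theorem 12]{KaB}, the sum of the compactly supported Betti numbers of $\mathcal L$ on it is bounded in terms of $J$ alone.

(c) \emph{Their irreducible constituents are pure.} They are mixed by \cite[3.3.1]{Del}, and a lisse mixed sheaf has a filtration with lisse pure quotients \cite[3.4.1]{Del}.

After cancelling isomorphic constituents we obtain, for all $q$ and all $\mathbf s\in\Conf_m(\F_q)$,
\begin{equation}\label{virtual}
\Sigma_q(\mathbf s)=\sum_jn_j\tr({\rm Fr}_{\mathbf s,q}\,|\,\mathcal F_j),\qquad\sum_j|n_j|\,{\rm rank}\,\mathcal F_j\ll_J1.
\end{equation}
Here the $n_j$ are non-zero integers, and the $\mathcal F_j$ are pairwise non-isomorphic irreducible lisse sheaves on $\Conf_m/\F_p$, pure of weights $w_j$. If the sum is empty there is nothing to prove. Otherwise let $w=\max w_j$.

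\emph{Step 3: the weights.} Let $V_{jk}$ be the space of geometric coinvariants of $\mathcal F_j\otimes\mathcal F_k^\vee$. Keep $p$ and $\chi$ fixed and let $q=p^v$ tend to infinity. The variety $\Conf_m$ is smooth and geometrically connected, so the trace formula and \cite[3.3.1]{Del} give
$$q^{-m-w}\sum_{\mathbf s\in\Conf_m(\F_q)}|\Sigma_q(\mathbf s)|^2=\sum_{w_j=w_k=w}n_jn_k\tr({\rm Fr}_p^v\,|\,V_{jk})+o(1).$$
The eigenvalues of ${\rm Fr}_p$ on these $V_{jk}$ have modulus $1$. A tensor product of irreducible representations in characteristic zero is semisimple. So, by Schur's lemma, the eigenvalue $1$ has multiplicity one if $j=k$ and zero otherwise.

The Ces\`aro mean in $v$ of the right-hand side therefore tends to $\sum_{w_j=w}n_j^2>0$. By \eqref{meansq} the left-hand side is at most $388\,q^{2J-w}$. It follows that $w\le2J$, and \eqref{virtual} with $q=p$ gives the result.
\end{proof}

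\begin{proof}[Proof of Proposition \ref{schatten}]
Expand $\|M\|_{2J}^{2J}=\tr(MM^*)^J$ as a sum over lists $(t_1,\dots,t_{2J})$. Those covered by Lemma \ref{necklace} contribute $O_J(1)$. Any other list has $m\le J+1$ distinct values, and the corresponding trace has modulus at most $p$. For a given pattern of equalities, the sum of $\prod_j|c(t_j)|$ is at most $\beta^{2J-m}\le\beta^{J-1}$. There are $O_J(1)$ patterns.
\end{proof}

\section{Fourier coefficients in arithmetic progressions}\label{sec-ap}

\subsection{Small moduli}

\begin{lemme}\label{small}
Let $f\in S_\kappa(4N,\omega)$ and $p\le X^{1/100}$. Up to an error $O(X^{-1/24})$, the sum $S_f(\chi;X)$ equals $(1-1/p)\|f\|^2$ if $\chi=\chi_0$, $(p-1)c_p/\tau(\eta)$ if $\chi=\eta$, and $0$ otherwise.
\end{lemme}

\begin{proof}
By \eqref{auto}, the function $\phi(z+h/p)\overline{\phi(z)}$ is invariant under $\Gamma_1(4Np^2)$, whose index is $O(p^4)$. Lemma \ref{horo}, \eqref{fourier} and \eqref{cp} give
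\begin{equation}\label{additive}
\frac1X\sum_n|a(n)|^2W(n/X)^2e\Big(\frac{nh}p\Big)=
\begin{cases}\|f\|^2+O(X^{-1/15})&\text{if }p\mid h,\\ \eta(h)c_p+O(p^2X^{-1/15})&\text{if }p\nmid h.\end{cases}
\end{equation}
Expanding $\chi$ in additive characters produces the stated main terms. The error is $O(p^{5/2}X^{-1/15})=O(X^{-1/24})$.
\end{proof}

\subsection{A transformation formula}

For $u\in\F_p$ put $v_u(z)=\phi((z+u)/p)$. Let $\Pi(z)$ be the positive semi-definite matrix with entries
$$\Pi(z)(u,u')=p^{-1}\overline{v_u(z)}v_{u'}(z).$$
It has rank at most one. Since $\|v_u\|_{\rm Lip}\ll1$,
\begin{equation}\label{Pi}
\|\Pi(z)\|_1\ll1,\qquad\|\Pi(z)-\Pi(z')\|_1\ll{\rm dist}(z,z').
\end{equation}
For $\chi\ne\chi_0$, define
$$Q(z)=p^{-3/2}\sum_{u_1,u_2\in\F_p}\overline\chi(u_1-u_2)v_{u_1}(z)\overline{v_{u_2}(z)}.$$
This is the trace of $\Pi(z)$ against a matrix of norm $1$, so $\|Q\|_{\rm Lip}\ll1$. The function $Q$ has period $1$. By \eqref{fourier},
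\begin{equation}\label{QS}
\int_0^1Q(\xi+ip/X)\,d\xi=\frac{\tau(\overline\chi)}{\sqrt p}S_f(\chi;X).
\end{equation}

\begin{lemme}\label{transform}
Let $\gamma=\mat{a&b\\c&d}\in\Gamma$ and $z\in\calH$. If $\chi=\eta$, then $Q(\gamma z)=Q(z)+O(p^{-1/2})$. If $\chi$ is non-real and $p\nmid c$, then
$$Q(\gamma z)=\chi(c)^2\tr\big(C_{d/c}\,\Pi(z)\big)+O(p^{-1/2}).$$
\end{lemme}

\begin{proof}
Given an integer $u$ with $p\nmid d-cu$, choose $\tilde u$ with $\tilde u(d-cu)=au-b\ [p]$. Then
$$\begin{pmatrix}1&\tilde u\\0&p\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&u\\0&p\end{pmatrix},\qquad\gamma'=\begin{pmatrix}a+\tilde uc&*\\pc&d-cu\end{pmatrix}\in\Gamma.$$
The automorphy factor of $\gamma'$ at $(z+u)/p$ is $cz+d$. As $4N\mid c$, we have $d-cu=d\ [4N]$ and $\big(\frac c{d-cu}\big)=\big(\frac cd\big)$. By quadratic reciprocity,
$$\nu(\gamma')=\nu(\gamma)\Big(\frac p{d-cu}\Big)=\nu(\gamma)(-1)^{\frac{p-1}2\frac{d-1}2}\eta(d-cu).$$
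Hence $v_{\tilde u}(\gamma z)=\zeta\,\eta(d-cu)v_u(z)$, where $|\zeta|=1$ and $\zeta$ does not depend on $u$.

In $\F_p$ we have
$$\tilde u_1-\tilde u_2=\frac{u_1-u_2}{(d-cu_1)(d-cu_2)}.$$
In particular the map $u\mapsto\tilde u$ is injective and misses at most one class. Omitting one class from the sums defining $Q$ costs $O(p^{-1/2})$. So, with $\psi=\chi\eta$,
$$Q(\gamma z)=p^{-3/2}\sum_{u_1,u_2}\psi(d-cu_1)\overline\chi(u_1-u_2)\psi(d-cu_2)v_{u_1}(z)\overline{v_{u_2}(z)}+O(p^{-1/2}).$$
Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{twist}}

By Lemma \ref{small} we may assume that $p>X^{1/100}$, and also that $X$ is large. Put
$$R=X/p,\qquad L=\lfloor X^{\epsilon/100}\rfloor,\qquad J=1+\lceil5/\epsilon\rceil.$$
Both $p$ and $R$ are at least $X^\epsilon$.

Let $\mathcal D$ be the standard fundamental domain of $\SL_2(\Z)$, and fix representatives of $\Gamma\backslash\SL_2(\Z)$. For $\xi\in[0,1]$ write, in a measurable way,
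$$\bn(\xi)\ba(1/R)=\gamma_\xi g_\xi,\qquad g_\xi=\sigma_\xi h_\xi,$$
where $\gamma_\xi\in\Gamma$, $\sigma_\xi$ is one of the representatives, and $w_\xi=h_\xi i\in\mathcal D$. Let $(c_\xi,d_\xi)$ be the bottom row of $\gamma_\xi$ and let $t_\xi=d_\xi/c_\xi\in\mathbb P^1(\F_p)$. We first check that $t_\xi$ does not concentrate.

\begin{lemme}\label{spread}
The set of $\xi$ with $\im w_\xi>L$ has measure $O(1/L)$. For each $t\in\mathbb P^1(\F_p)$, the set of $\xi$ with $\im w_\xi\le L$ and $t_\xi=t$ has measure $O(X^{-\epsilon/3})$.
\end{lemme}

\begin{proof}
Write $\gamma_\xi\sigma_\xi=\mat{a&b\\c&d}$, $w=w_\xi$ and $y=\im w\ge\sqrt3/2$. This matrix sends $w$ to $\xi+i/R$. Hence $c\ne0$ and $|cw+d|^2=Ry$, and therefore
$$|c|\le\sqrt{R/y},\qquad|d|\ll\sqrt{Ry},\qquad\Big|\xi-\frac ac\Big|\le\frac1{|c|\sqrt{Ry}}.$$
For given $c$ there are at most $|c|$ values of $a/c$ modulo $1$. So the condition $y>L$ defines a set of measure $O(\sqrt{R/L}/\sqrt{RL})=O(1/L)$.

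Now let $y\le L$. The pair $(c,d)$ determines $a/c$ modulo $1$, so it accounts for measure $O(|c|^{-1}R^{-1/2})$. Once $\sigma_\xi$ is fixed, $t_\xi$ determines $(c:d)\in\mathbb P^1(\F_p)$. This leaves $O(1+\sqrt{RL}/p)$ values of $d$ if $p\nmid c$, and $O(\sqrt{RL})$ values if $p\mid c$. Summing over $c$, the measure is
$$\ll\big(R^{-1/2}+L^{1/2}p^{-1}\big)\log X\ll X^{-\epsilon/3}.\qedhere$$
\end{proof}

For $g\in G$ put
$$P(g)=\frac1L\sum_{s=1}^L\Pi(g(i+s)).$$
Right multiplication by $\bn(s)$ expands distances by a factor $O(1+s^2)$. So \eqref{Pi} gives
\begin{equation}\label{P}
\|P(g)\|_1\ll1,\qquad\|P(g)-P(g')\|_1\ll L^2\,{\rm dist}(g,g').
\end{equation}
The next lemma says that the $L$ vectors defining $P(g_\xi)$ are nearly orthogonal on average.

\begin{lemme}\label{orth}
We have $\int_0^1\|P(g_\xi)\|_2^2\,d\xi\ll1/L$.
\end{lemme}

\begin{proof}
For $g\in G$ with bottom row $(c,d)$, let $\Theta_s(g)\in(-\pi,\pi)$ be the argument of $(c(i+s)+d)/(ci+d)$. Put
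$$H_s(g)=e^{-i\kappa\Theta_s(g)}\phi(g(i+s))\overline{\phi(gi)}.$$
This function is bounded uniformly in $s$, and it is left $\Gamma$-invariant by \eqref{auto}. The argument of $ci+d$ is the angular Iwasawa coordinate of $g$, which has bounded gradient, and that of $c(i+s)+d$ is the same coordinate of $g\bn(s)$. Hence $\|H_s\|_{\rm Lip}\ll1+s^2$.

To compute $\mu(H_s)$, consider for $\re w>0$
$$\Phi_Y(w)=\frac1Y\sum_n|a(n)|^2(n/Y)^{\kappa-1}e^{-4\pi wn/Y}.$$
These holomorphic functions are locally uniformly bounded, by \eqref{basic}. As $Y\to\infty$ they tend to $\|f\|^2w^{-\kappa}$ for real $w$, by the first case of \eqref{additive}. By Vitali's theorem the same holds for all $w$. The integral of $H_s(\bn(\xi)\ba(1/Y))$ over $[0,1]$ is $\Phi_Y(1-is/2)$, so Lemma \ref{horo} gives
$$\mu(H_s)=\|f\|^2(1-is/2)^{-\kappa}\ll(1+|s|)^{-1}.$$

Since $\Theta_s$ is left-invariant under upper triangular matrices,
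\begin{align*}
\tr\big(\Pi(g(i+s))\Pi(g(i+s'))\big)&=\Big|\frac1p\sum_uv_u(g(i+s))\overline{v_u(g(i+s'))}\Big|^2\\
&=\big|\mathsf T_pH_{s-s'}(g\bn(s'))\big|^2+O(1/p).
\end{align*}
Take $g=g_\xi$. By $\Gamma$-invariance we may replace $g_\xi\bn(s')$ by $\bn(\xi+s'/R)\ba(1/R)$ in the last expression. Applying Lemma \ref{horo} to $|\mathsf T_pH_{s-s'}|^2$, and then \eqref{gap}, we get
$$\int_0^1\|P(g_\xi)\|_2^2\,d\xi\ll\frac1{L^2}\sum_{s,s'=1}^L\Big(\frac1{(1+|s-s'|)^2}+p^{-1/2}+L^2R^{-1/15}\Big)\ll\frac1L.\qedhere$$
\end{proof}

We can now finish the proof. Using Iwasawa coordinates, cut the set of $h\in G$ with $hi\in\mathcal D$ and $\im hi\le L$ into $O(L^{10})$ cells of diameter at most $L^{-3}$. Sort the $\xi$ with $\im w_\xi\le L$ and $t_\xi\ne\infty$ according to $\sigma_\xi$ and to the cell of $h_\xi$. Among the resulting sets $\Omega\subset[0,1]$, keep those of measure $|\Omega|\ge L^{-11}$. By Lemma \ref{spread}, they cover $[0,1]$ up to measure $O(1/L)$. For each of them, put
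$$M_\Omega=\frac1{|\Omega|}\int_\Omega\chi(c_\xi)^2C_{t_\xi}\,d\xi,\qquad P_\Omega=\frac1{|\Omega|}\int_\Omega P(g_\xi)\,d\xi.$$
By \eqref{P}, $\|P(g_\xi)-P_\Omega\|_1\ll1/L$ for $\xi\in\Omega$.

We have $\xi+(s+i)/R=\gamma_\xi g_\xi(i+s)$. The periodicity of $Q$, \eqref{QS} and Lemma \ref{transform} therefore give
\begin{align*}
\frac{\tau(\overline\chi)}{\sqrt p}S_f(\chi;X)&=\int_0^1\frac1L\sum_{s=1}^LQ\big(\gamma_\xi g_\xi(i+s)\big)\,d\xi\\
&=\sum_\Omega\int_\Omega\chi(c_\xi)^2\tr\big(C_{t_\xi}P(g_\xi)\big)\,d\xi+O(1/L)\\
&=\sum_\Omega|\Omega|\tr(M_\Omega P_\Omega)+O(1/L).
\end{align*}
By Lemma \ref{spread}, the coefficient of each $C_t$ in $M_\Omega$ is $O(L^{11}X^{-\epsilon/3})$. So Proposition \ref{schatten} applies with $\beta=X^{-\epsilon/5}$. As $p\beta^{J-1}\le1$, it gives $\|M_\Omega\|_{2J}\ll1$. By H\"older's inequality,
$$|\tr(M_\Omega P_\Omega)|\le\|M_\Omega\|_{2J}\|P_\Omega\|_1^{1-1/J}\|P_\Omega\|_2^{1/J}\ll\|P_\Omega\|_2^{1/J}.$$
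Finally, Jensen's inequality and Lemma \ref{orth} yield
$$\sum_\Omega|\Omega|\,\|P_\Omega\|_2^{1/J}\le\Big(\int_0^1\|P(g_\xi)\|_2^2\,d\xi\Big)^{1/(2J)}\ll L^{-1/(2J)}.$$
Since $J\le6/\epsilon$, Theorem \ref{twist} follows.\qed

\subsection{Real characters}

We also need to know that residues and non-residues both carry a positive share of the mass.

\begin{lemme}\label{real}
Let $f$ be reduced and $\epsilon>0$. As $X\to\infty$, uniformly for $p\le X^{1-\epsilon}$,
$$S_f(\chi_0;X)\pm S_f(\eta;X)\ge\frac{\|f\|^2}{12}+o(1).$$
\end{lemme}

\begin{proof}
By \eqref{cp} and Deligne's bound, $|c_p|\le2\|f\|^2/(p+1)$. If $p\le X^{1/100}$, the claim follows from Lemma \ref{small}, because for $p\ge3$
$$\Big(1-\frac1p\Big)\Big(1-\frac{2\sqrt p}{p+1}\Big)\ge\frac23\Big(1-\frac{\sqrt3}2\Big)>\frac1{12}.$$

Let $p>X^{1/100}$. By the Cauchy--Schwarz inequality and Proposition \ref{fourth}, the multiples of $p$ contribute at most $X^{o(1)}p^{-1/2}$ to the first case of \eqref{additive}. Thus $S_f(\chi_0;X)=\|f\|^2+o(1)$.

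Now take $\chi=\eta$ in the definition of $Q$ and put
$$\widetilde Q(z)=\sup_{\gamma\in\Gamma}\re\Big(\frac{\sqrt p}{\tau(\eta)}Q(\gamma z)\Big).$$
This function is $\Gamma$-invariant and $\|\widetilde Q\|_{\rm Lip}\ll1$. By Lemma \ref{transform}, the supremum differs from the term $\gamma=1$ by $O(p^{-1/2})$. So \eqref{QS} and Lemma \ref{horo} give, for every $X'\ge p$,
$$S_f(\eta;X')=\mu(\widetilde Q)+O\big(p^{-1/2}+(p/X')^{1/15}\big).$$
Letting $X'\to\infty$ and comparing with Lemma \ref{small}, we find $\mu(\widetilde Q)\ll p^{-1/2}$. Taking $X'=X$ then shows that $S_f(\eta;X)=o(1)$.
\end{proof}

\subsection{The second moment in almost all classes}

The saving in Theorem \ref{twist} is too small to be summed over all characters. The Hecke relations supply a short extra variable, which makes any power saving sufficient.

\begin{prop}\label{mass}
Let $f$ be reduced and $0<\theta\le1/100$. There is $\delta=\delta(\theta)>0$ such that, for $Z$ large and $p\le Z^{1-2\theta}$,
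$$\sum_{n=a\,[p]}a(n)^2W(n/Z)^2\ge\frac{Z^{1-\theta}}p$$
for all but $O(pZ^{-\delta})$ invertible classes $a\,[p]$.
\end{prop}

\begin{proof}
Put $Y=Z^{\theta/3}$ and $X=Z/(4Y^2)$. Then $X\ge Z^{1-\theta}$ and $p\le X^{1-\theta}$. Let $\calR$ be the set of primes $r\in(Y,2Y]$ not dividing $2Np$, so that $|\calR|\gg Y/\log Y$.

Let $a_j(n)$ be the coefficients of the forms $f_j$ in \eqref{decomp}, and let $b_r(n)=\sum_j\lambda_j(r)a_j(n)$ be those of $T_rf$. For invertible $a$, consider
$$V(a)=\frac{p-1}X\,\E_{r\in\calR}\sum_{nr^2=a\,[p]}b_r(n)^2W(n/X)^2.$$
By orthogonality,
$$V(a)=\sum_{\chi}\overline\chi(a)\sum_{j,k}m_{jk}(\chi^2)S_{jk}(\chi),$$
where
\begin{align*}
m_{jk}(\chi)&=\E_{r\in\calR}\lambda_j(r)\lambda_k(r)\chi(r),\\
S_{jk}(\chi)&=\frac1X\sum_na_j(n)a_k(n)\chi(n)W(n/X)^2.
\end{align*}

The prime number theorem for Rankin--Selberg convolutions \cite{LY} gives $m_{jk}(\chi_0)=\mathbf 1_{j=k}+o(1)$. Also $S_{jk}(\chi)\ll1$ by \eqref{basic}. By Lemma \ref{real}, the two real characters therefore contribute at least $\|f\|^2/12+o(1)$ to $V(a)$.

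We turn to the other characters. Fix $j,k$ and drop them from the notation. Theorem \ref{twist}, applied to $f_j\pm f_k$, gives $S(\chi)\ll X^{-\theta^2/1200}$ for non-real $\chi$. Next, $\sum_{n=a\,[p]}W(n/X)^2\ll X/p$. So orthogonality, the Cauchy--Schwarz inequality and Proposition \ref{fourth} give
$$\sum_\chi|S(\chi)|^2\ll\frac1X\sum_na_j(n)^2a_k(n)^2W(n/X)^2\le X^{o(1)}.$$
Let $h=\lceil3/\theta\rceil$, so that $Y^h\ge p$. Then $(|\calR|m(\chi))^h$ is a character sum of length $(2Y)^h$ with coefficients $O_h(1)$. Hence
$$\sum_\chi|m(\chi^2)|^{2h}\le2\sum_\chi|m(\chi)|^{2h}\ll\frac{(p+Y^h)Y^h}{|\calR|^{2h}}\ll(\log Y)^{2h}.$$
By H\"older's inequality, the sum of $|m(\chi^2)S(\chi)|^2$ over non-real $\chi$ is at most
$$\max_{\chi^2\ne\chi_0}|S(\chi)|^{2/h}\Big(\sum_\chi|m(\chi^2)|^{2h}\Big)^{1/h}\Big(\sum_\chi|S(\chi)|^2\Big)^{1-1/h}\ll Z^{-\delta},$$
for some $\delta\in(0,\theta/3]$ depending only on $\theta$. By Parseval's identity and Chebyshev's inequality, $V(a)\ge\|f\|^2/20$ for all but $O(pZ^{-\delta})$ classes.

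It remains to replace $b_r(n)$ by $a(nr^2)$. For $r\in\calR$, \eqref{hecke} and \eqref{basic} give
$$\sum_n\big(b_r(n)-a(nr^2)\big)^2W(n/X)^2\ll X/Y.$$
By Markov's inequality, after removing $O(p/Y)$ more classes we have
$$\E_{r\in\calR}\sum_{nr^2=a\,[p]}a(nr^2)^2W(n/X)^2\gg X/p.$$
For each remaining class, this lower bound holds for at least one $r$. As $n/X$ lies between $nr^2/Z$ and $4nr^2/Z$, we have $W(n/X)\ll W(nr^2/Z)$. The sum in the proposition is thus $\gg Z^{1-2\theta/3}/p$, which is enough.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{Case where $f$ is reduced}

\begin{prop}\label{windows}
Let $f$ be reduced and $0<\theta\le1/100$. There is $\delta=\delta(\theta)>0$ such that the following holds for $x$ large and $p\le x^{1-10\theta}$. For all but $O(px^{-\delta})$ invertible classes $a\,[p]$, there are $\gg x^{1-12\theta}/p$ disjoint intervals, each containing positive integers $n,n'\le x$ of the class $a$ with
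$$a(n)>n^{-3\theta},\qquad a(n')<-(n')^{-3\theta}.$$
\end{prop}

\begin{proof}
Define $Z$ by $x=Z^{1+\theta}$, and put $H=Z/p$ and $K=\lceil Z^{8\theta}\rceil$. Then $p\le Z^{1-9\theta}$ and $K\le H$. Let $y_n=a(n)W(n/Z)$ for $n\ge1$ and $y_n=0$ for $n\le0$. For $m\in\Z$ put
$$I_m=\{m,m+p,\dots,m+(K-1)p\}.$$
By Parseval's identity and \eqref{basic},
$$\sum_{m\in\Z}\Big(\sum_{n\in I_m}y_n\Big)^2=\int_0^1\Big|\sum_ny_ne(n\xi)\Big|^2\Big|\sum_{0\le j<K}e(jp\xi)\Big|^2d\xi\ll ZK.$$
Proposition \ref{fourth} gives $\sum_ny_n^4\ll Z^{1+\theta/2}$. By Markov's inequality and Proposition \ref{mass}, all but $O(px^{-\delta})$ invertible classes therefore satisfy
\begin{gather}
\sum_{n=a\,[p]}y_n^2\ge HZ^{-\theta},\qquad\sum_{n=a\,[p]}y_n^4\le HZ^{\theta},\label{good1}\\
\sum_{m=a\,[p]}\Big(\sum_{n\in I_m}y_n\Big)^2\le HKZ^\theta.\label{good2}
\end{gather}
Fix such a class. From now on $m$ and $n$ run over it. H\"older's inequality and \eqref{good1} give
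$$\sum_n|y_n|\ge(HZ^{-\theta})^{3/2}(HZ^\theta)^{-1/2}=HZ^{-2\theta}.$$

Let $y_n'=y_n$ if $1\le n\le x$ and $|a(n)|>n^{-3\theta}$, and $y'_n=0$ otherwise. We have $u^{-3\theta}W(u)\ll e^{-u}$, and the terms $n>x$ are negligible since $x/Z=Z^\theta$. Hence $\sum_n|y_n-y_n'|\ll HZ^{-3\theta}$. Each $n$ belongs to $K$ of the sets $I_m$, so
\begin{equation}\label{abs}
\sum_m\sum_{n\in I_m}|y_n'|\ge\tfrac12KHZ^{-2\theta}.
\end{equation}
Only $O(HZ^\theta)$ of the sets $I_m$ meet $[1,x]$. By the Cauchy--Schwarz inequality and \eqref{good2},
\begin{equation}\label{signed}
\sum_m\Big|\sum_{n\in I_m}y_n'\Big|\ll HK^{1/2}Z^\theta+KHZ^{-3\theta}\ll KHZ^{-3\theta}.
\end{equation}

Let $\mathcal M$ be the set of $m$ such that $y'_n$ takes both a positive and a negative value on $I_m$. Any other $m$ contributes equally to the left-hand sides of \eqref{abs} and \eqref{signed}. Using H\"older's inequality and \eqref{good1} again,
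$$KHZ^{-2\theta}\ll\sum_{m\in\mathcal M}\sum_{n\in I_m}|y_n'|\le(K|\mathcal M|)^{3/4}(KHZ^\theta)^{1/4}.$$
Thus $|\mathcal M|\gg HZ^{-3\theta}$. Some class modulo $Kp$ contains at least $|\mathcal M|/K$ elements of $\mathcal M$, and the corresponding intervals $[m,m+(K-1)p]$ are disjoint. Their number is $\gg HZ^{-11\theta}\ge x^{1-12\theta}/p$.
\end{proof}

\subsection{Case where $f$ is arbitrary}

Let $f$, $\epsilon$ and $\alpha$ be as in Theorem \ref{main}, and put
$$\theta=\min(\epsilon/13,\ \alpha/3,\ 1/100).$$
Let $d$, $b(n)$ and $\mathcal E$ be given by Lemma \ref{reduce}. For $x$ large we have $p\le(x/d)^{1-10\theta}$. So Proposition \ref{windows} applies to the coefficients $b(n)$, with $x/d$ in place of $x$.

By Markov's inequality, only $O(px^{-1/4})$ classes contain more than $x^{3/4}/p$ elements of $\mathcal E\cap[1,x]$. We add them to the exceptional classes. For each remaining class, we discard the intervals containing one of its elements of $\mathcal E\cap[1,x]$. As $1-12\theta>3/4$, there are still $\gg x^{1-12\theta}/p$ intervals. For $x$ large this is at least $2T$, where $T=\lceil x^{1-\epsilon}/p\rceil$.

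Order the intervals from left to right. In the $j$-th one, choose an integer $m_j\le x/d$ of the class with $(-1)^jb(m_j)>m_j^{-3\theta}$. Then $m_j$ is prime to $2N$ and does not belong to $\mathcal E$. So $n_j=dm_j$ satisfies
$$(-1)^ja(n_j)=(-1)^jb(m_j)>m_j^{-3\theta}\ge n_j^{-\alpha}.$$
Since $p\nmid d$, multiplication by $d$ permutes the invertible classes. After decreasing $\delta$ to absorb the implied constants, there are at most $px^{-\delta}$ exceptions. This proves Theorem \ref{main}.\qed

\end{document}
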